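\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[thm]{Example}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Sph}{\mathbb{S}}

\title{Envy-free division via the mean degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{envy-free division, configuration space, Brouwer degree}

\begin{document}

\begin{abstract}
Panina and \v{Z}ivaljevi\'{c} proved that $r$ players, who may prefer to
receive nothing, can divide a cake without envy by $r-1$ cuts, provided that the
last tile may be served together with another one and $r$ is a prime or $r=4$.
We give a short proof whose only topological tool is the ordinary Brouwer
degree. It works for every prime power $r$, and this is the exact range of the
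theorem. The same lemma gives their other two theorems on configuration spaces,
and the theorem of Avvakumov and Karasev.
\end{abstract}

\maketitle

\section{An informal overview}

A cake, modeled by the interval $[0,1]$, is cut into $r$ consecutive intervals,
called \emph{tiles}. Some of them may degenerate to points. The tiles are placed
in $r$ boxes, and each of $r$ players names the boxes that she likes best. We
look for a cut and a placement in which the players can be satisfied with
different boxes.

If nobody ever wants an empty box, this can be done with one tile per box, by
the theorem of Stromquist \cite{Strom}, Woodall \cite{Wood} and Gale \cite{G}.
The ``right gorbushka'' theorem of Panina and \v{Z}ivaljevi\'{c}
\cite[Theorem 3.1]{PZ} lets the players prefer empty boxes. In return the last
tile (the \emph{gorbushka}, or heel of the loaf) may share a box with another
tile. Our aim is a simple proof of this theorem. All references to \cite{PZ} are
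to its arXiv text; we have not compared it with the journal version.

\subsection{What is known}
\begin{enumerate}
\item The right gorbushka theorem is proved in \cite{PZ} for $r$ a prime or
$r=4$. It is reduced there to the non-existence of an equivariant map
$\Delta_{r,r-1}*[r]\to S^{r-2}$, where $\Delta_{r,r-1}$ is a chessboard complex,
and this fact is quoted from \cite{BMZ,VZ}.

\item Blagojevi\'{c}, Matschke and Ziegler \cite{BMZ} use equivariant
obstruction theory. The simplest earlier argument known to us is that of
Vre\'{c}ica and \v{Z}ivaljevi\'{c} \cite{VZ}. It has three ingredients:
$\Delta_{r,r-1}$ is an orientable pseudomanifold; any two equivariant maps from
it to the sphere have congruent degrees modulo $r$, which is shown by making an
equivariant homotopy transverse to zero; and a model map has degree $\pm(r-1)!$.
The argument applies when $r\nmid(r-1)!$, that is, to primes and to $4$.

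\item If the preferences depend only on the non-degenerate intervals, one tile
per box suffices when $r$ is a prime power. This was proved by Avvakumov and
Karasev \cite{AK}, after the cases treated by Segal-Halevi \cite{SH} and by
Meunier and Zerbib \cite{MZ}. The proof in \cite{AK} uses generic homotopies with
symmetry constraints. The proof in \cite{PZ} uses the connectivity of
$\Delta_{r,2r-1}$ and Volovikov's theorem.
\end{enumerate}

\subsection{What is new in this note}
\begin{enumerate}
\item We prove the right gorbushka theorem without any of the three ingredients
above (Theorem \ref{thm:main}). The whole proof consists of Lemma \ref{lem:gale},
Lemma \ref{lem:key} and Section \ref{sec:proof}.

\item The proof covers all prime powers. For all other $r$ the statement fails
(Theorem \ref{thm:sharp}). This corrects \cite[Theorem 3.3]{PZ}, according to
which it should also fail for $r=8,9,16,\dots$.

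\item The same lemmas give \cite[Theorems 4.1 and 5.1]{PZ} and the theorem of
Avvakumov and Karasev, with no transversality, connectivity or equivariant
cohomology.
\end{enumerate}

\subsection{The method and its sources}
If there is no envy-free division, the preferences define a test map to a sphere.
We restrict this map to a single $(r-2)$-simplex and average its local degree
over the $r!$ permutations of a point. Folding the sphere onto a simplex shows
that this \emph{mean degree} is not zero. Adding up the boundaries of $r$
simplices shows that it is zero.

The test map comes from Gale's averaging argument \cite{G}, in the equivariant
form used in \cite{PZ}. Fractional counts to which $r$ facets contribute equally
occur in \cite{MZ}, as sums of determinants, and in \cite{AK}, as ``partial
mapping degrees''. In both papers they are used to compare the given map with a
standard one, and in \cite{AK} prime powers enter, as they do here, through
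$\binom rk$. The step that we believe to be new is Lemma \ref{lem:key}, which
replaces the comparison by a direct calculation.

\section{The setting}

\subsection{Configuration spaces}
Throughout, $r\geq2$ and $[r]=\{1,\dots,r\}$. A cut into $m$ tiles is recorded by
the vector $z\in\Delta^{m-1}$ of their lengths, from left to right. An
\emph{allocation} is a map $\alpha:[m]\to[r]$ from tiles to boxes. We identify
$(z,\alpha)$ with the $r\times m$ matrix which has $z_t$ in the position
$(\alpha(t),t)$ and zeros elsewhere. Thus the placement of degenerate tiles is
forgotten, and a box is \emph{empty} if it holds no non-degenerate tile. The
three configuration spaces of \cite{PZ} are:
\begin{itemize}
\item $\mathcal C_1=\Delta_{r,r-1}*[r]$, where $m=r$ and $\alpha$ is injective on
$[r-1]$;
\item $\mathcal C_2=\Delta_{r,2r-1}$, where $m=2r-1$ and $\alpha$ is injective on
the non-degenerate tiles;
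\item $\mathcal C_3=[r]^{*r}$, where $m=r$ and $\alpha$ is arbitrary.
\end{itemize}
They are compact sets of matrices. The symmetric group $S_r$ acts on them by
the isometries $\pi(z,\alpha)=(z,\pi\circ\alpha)$.

\subsection{Preferences and envy-free divisions}
Let $\mathcal C$ be a non-empty compact metric space on which $S_r$ acts by
isometries. \emph{Preferences} on $\mathcal C$ are sets
$B^j_i\subseteq\mathcal C$, $i,j\in[r]$, where $c\in B^j_i$ means that in the
configuration $c$ the player $j$ prefers the box $i$. They are \emph{closed} if
all these sets are closed, \emph{covering} if $\bigcup_iB^j_i=\mathcal C$ for
each $j$, and \emph{equivariant} if $\pi B^j_i=B^j_{\pi(i)}$ for all
$\pi\in S_r$. An \emph{envy-free division} is a point of $\bigcap_jB^j_j$.

\subsection{The test map}
The group $S_r$ acts by $(\pi y)_{\pi(i)}=y_i$ on the $(r-2)$-sphere
\[
\Sph=\{y\in\mathbb R^r : y_1+\dots+y_r=0,\ |y|=1\}.
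\]

\begin{lem}[after \cite{G,PZ}]\label{lem:gale}
If closed, covering, equivariant preferences on $\mathcal C$ have no envy-free
division, then there is a continuous equivariant map $F:\mathcal C\to\Sph$.
\end{lem}

\begin{proof}
By compactness $\varepsilon=\min_c\max_j\dist(c,B^j_j)$ is positive. Put
\[
g^j_i=\max\{0,\varepsilon-\dist(\cdot,B^j_i)\},\qquad
f^j_i=\frac{g^j_i}{\sum_kg^j_k},\qquad
h_i=\Big(\sum_jf^j_i\Big)-1 .
\]
The denominators are positive by the covering property. The map
$h=(h_1,\dots,h_r)$ is continuous and equivariant, and $\sum_ih_i=0$. If
$h(c)=0$, then the matrix $(f^j_i(c))$ is doubly stochastic. By the
Birkhoff--von Neumann theorem there is $\pi\in S_r$ with $f^j_{\pi(j)}(c)>0$ for
all $j$. Then $\dist(\pi^{-1}c,B^j_j)<\varepsilon$ for all $j$, which is
impossible. So we can take $F=h/|h|$.
\end{proof}

Exchanging two empty boxes does not change a configuration. Therefore
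\begin{equation}\label{eq:empty}
F_a(c)=F_b(c)\quad\text{whenever the boxes $a$ and $b$ are empty in $c$.}
\end{equation}

\section{Configuration space $\Delta_{r,r-1}*[r]$}

\begin{thm}\label{thm:main}
Let $r$ be a prime power. Then any closed, covering, equivariant preferences on
$\mathcal C_1$ have an envy-free division.
\end{thm}

In such a division nobody gets more than one non-degenerate tile, except that the
owner of the last tile may get two.

If $r=2$, then $\mathcal C_1$ is a circle and $\Sph$ consists of two points
exchanged by $S_2$. There is no continuous equivariant map between them, so the
theorem follows from Lemma \ref{lem:gale}. Assume now that $r\geq3$.

\subsection{The mean degree}
We write $\deg(\varphi,y)$ for the Brouwer degree of a map $\varphi$ at a point
$y$. Its standard properties (D1)--(D3) are listed in the Appendix. For a map $G$
defined on a simplex, its $i$-th facet is the map
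\[
\partial_iG(z_1,z_2,\dots)=G(z_1,\dots,z_{i-1},0,z_i,\dots).
\]

Fix a point of $\Sph$ with distinct coordinates, and let $Y$ be the set of its
$r!$ permutations. If $\varphi:\Delta^{r-2}\to\Sph$ is continuous and
$\varphi(\partial\Delta^{r-2})$ misses $Y$, the \emph{mean degree} of $\varphi$
is
\[
\mu(\varphi)=\frac1{r!}\sum_{y\in Y}\deg(\varphi,y).
\]
A transposition acts on $\Sph$ as a reflection and preserves $Y$, so by (D2)
\begin{equation}\label{eq:sign}
\mu(\pi\circ\varphi)=\sgn(\pi)\,\mu(\varphi).
\end{equation}
If $G:\Delta^{r-1}\to\Sph$ is continuous and all $\mu(\partial_iG)$ are defined,
then by (D3)
\begin{equation}\label{eq:boundary}
\sum_{i=1}^r(-1)^i\mu(\partial_iG)=0.
\end{equation}

\begin{lem}\label{lem:key}
Let $r\geq3$ be a power of a prime $p$. Let $\varphi:\Delta^{r-2}\to\Sph$ be a
continuous map such that $\varphi_i(z)=\varphi_r(z)$ whenever $z_i=0$,
$i\in[r-1]$. Then $\mu(\varphi)\neq0$.
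\end{lem}

\begin{proof}
The differences $u_i=y_i-y_r$, $i\in[r-1]$, are linear coordinates on the
hyperplane spanned by $\Sph$. For $N\subseteq[r-1]$ let $O_N\subset\Sph$ be the
open orthant where $u_i<0$ for $i\in N$ and $u_i>0$ for $i\notin N$. It is
connected and misses $\varphi(\partial\Delta^{r-2})$, so by (D1) the degree of
$\varphi$ has a constant value $d_N$ on it. Exactly $|N|!\,(r-1-|N|)!$ points of
$Y$ lie in $O_N$. Hence
\begin{equation}\label{eq:mean}
r\mu(\varphi)=\sum_N\binom{r-1}{|N|}^{-1}d_N .
\end{equation}

Fold the sphere onto the simplex by the map
\[
q:\Sph\to\Delta^{r-2},\qquad
q(y)=\frac{(|u_1|,\dots,|u_{r-1}|)}{|u_1|+\dots+|u_{r-1}|}.
\]
The preimage of the open simplex is the union of the orthants, and each of them
is mapped onto it homeomorphically. Orient $\Sph$ so that $q$ has the sign $+1$
on $O_\emptyset$. Then it has the sign $(-1)^{|N|}$ on $O_N$. By hypothesis
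$q\circ\varphi$ sends each facet of $\Delta^{r-2}$ into itself. So does the
straight-line homotopy from $q\circ\varphi$ to the identity, and thus
$q\circ\varphi$ has degree $1$ at interior points. By (D2) this says that
\begin{equation}\label{eq:fold}
1=\sum_N(-1)^{|N|}d_N .
\end{equation}

Finally, $(1+t)^r\equiv1+t^r\pmod p$. So $p$ divides
$\binom rk=\binom{r-1}{k-1}+\binom{r-1}k$ for $0<k<r$, and therefore
$\binom{r-1}k\equiv(-1)^k\pmod p$ for $0\leq k<r$. In particular the denominators
in \eqref{eq:mean} are invertible modulo $p$, and comparison with \eqref{eq:fold}
gives $r\mu(\varphi)\equiv1\pmod p$.
\end{proof}

\begin{Ex}
For $r=3$ the lines $y_a=y_b$ cut the circle $\Sph$ into six arcs, and $\varphi$
is a path from one of these lines to another. The number $6\mu(\varphi)$ counts,
with signs, the arcs that it traverses. This number is not divisible by $3$.
\end{Ex}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
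Suppose that there is no envy-free division, and take $F:\mathcal C_1\to\Sph$
from Lemma \ref{lem:gale}. For $k\in[r]$ let $\alpha_k$ put each tile $i<r$ in
the box $i$ and the last tile in the box $k$. Define
\[
G^k:\Delta^{r-1}\to\Sph,\qquad G^k(z)=F(z,\alpha_k).
\]
When two tiles are degenerate, at least two boxes are empty. So by
\eqref{eq:empty} all the numbers $\mu(\partial_iG^k)$ are defined.

The facet $\varphi=\partial_rG^k$, on which the last tile is degenerate, does not
depend on $k$. If the tile $i<r$ is degenerate as well, then the boxes $i$ and
$r$ are empty. By \eqref{eq:empty} and Lemma \ref{lem:key}, $\mu(\varphi)\neq0$.

Let $k<r$, and consider the other facets of $G^k$.
\begin{itemize}
\item On the facet $i\neq k,r$ the boxes $i$ and $r$ are empty. So
$\partial_iG^k$ misses $Y$, and $\mu(\partial_iG^k)=0$.
\item On the facet $k$ the allocations $\alpha_k$ and $\alpha_r$ differ by the
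exchange of the boxes $k$ and $r$. So $\mu(\partial_kG^k)=-\mu(\partial_kG^r)$ by
\eqref{eq:sign}.
\end{itemize}
Thus \eqref{eq:boundary} for $G^k$ reads
\[
(-1)^k\mu(\partial_kG^r)=(-1)^r\mu(\varphi).
\]
This equality also holds, trivially, for $k=r$. Summing over $k\in[r]$ and using
\eqref{eq:boundary} for $G^r$, we get $r\mu(\varphi)=0$, a contradiction. \qed

\begin{cor}[{\cite[Theorem 5.1]{PZ}}]
If $r$ is a prime power, then any closed, covering, equivariant preferences on
$\mathcal C_3$ have an envy-free division.
\end{cor}

\begin{proof}
Restrict them to $\mathcal C_1\subseteq\mathcal C_3$.
\end{proof}

\section{Configuration spaces with one tile per box}\label{sec:one}

We give two further applications of Lemma \ref{lem:key}. In both, the
configuration space for $r=2$ is a circle and the claim follows as before, so in
the proofs we assume that $r\geq3$.

Let $\gamma_i$ be the cycle $(i,i+1,\dots,r)$, whose sign is $(-1)^{r-i}$.
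Suppose that $r$ tiles are put in the boxes $1,\dots,r$ from left to right, and
that the $i$-th of them is degenerate. The same configuration is obtained by
putting the other tiles in the boxes $1,\dots,r-1$ and then applying $\gamma_i$.

\subsection{The theorem of Avvakumov and Karasev}
Here the preferences are sets $A^j_i\subseteq\Delta^{r-1}$, and $z\in A^j_i$
means that in the cut $z$ the player $j$ prefers the tile $i$. The
\emph{partition equivalence} condition of \cite{PZ} is the following.
\begin{itemize}
\item[$\mathbf{(P_{pe})}$] Let $z$ and $z'$ have the same non-degenerate tiles.
If the tile $i$ of $z$ and the tile $i'$ of $z'$ coincide or are both degenerate,
then $z\in A^j_i\Leftrightarrow z'\in A^j_{i'}$.
\end{itemize}

\begin{thm}[\cite{AK}]\label{thm:AK}
Let $r$ be a prime power, and let $(A^j_i)$ be closed, covering preferences
satisfying $\mathbf{P_{pe}}$. Then $\bigcap_jA^j_{\pi(j)}\neq\emptyset$ for some
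$\pi\in S_r$.
\end{thm}

\begin{proof}
Let $\kappa(z)\in L^1([0,1])^r$ be the list of the indicator functions of the
tiles of $z$. The map $\kappa$ is continuous, and $S_r$ acts on lists by
permuting their entries, which we regard as the contents of the boxes. Put
\[
X=\bigcup_{\pi\in S_r}\pi\kappa(\Delta^{r-1}),\qquad
B^j_i=\bigcup_{\pi\in S_r}\pi\kappa\big(A^j_{\pi^{-1}(i)}\big).
\]
These are closed, covering, equivariant preferences on the compact space $X$. By
$\mathbf{P_{pe}}$, $\kappa(z)\in B^j_i$ implies $z\in A^j_i$. So if the conclusion
fails, then $(B^j_i)$ has no envy-free division, and Lemma \ref{lem:gale} gives
an equivariant map $F:X\to\Sph$.

Let $G=F\circ\kappa$ and $\varphi=\partial_rG$. By \eqref{eq:empty} and Lemma
\ref{lem:key}, $\mu(\varphi)\neq0$. But $\partial_iG=\gamma_i\circ\varphi$, so
\eqref{eq:sign} and \eqref{eq:boundary} give $r\mu(\varphi)=0$.
\end{proof}

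\subsection{Configuration space $\Delta_{r,2r-1}$}

\begin{thm}[{\cite[Theorem 4.1]{PZ}}]
If $r$ is a prime power, then any closed, covering, equivariant preferences on
$\mathcal C_2$ have an envy-free division.
\end{thm}

\begin{proof}
Otherwise take $F:\mathcal C_2\to\Sph$ from Lemma \ref{lem:gale}. Below, $R$, $T$
and $U$ range over the subsets of $[2r-1]$ of sizes $r-2$, $r-1$ and $r$. Let
$G_T$ be the restriction of $F$ to the simplex where the tiles from $T$ are put
in the boxes $1,2,\dots$ from left to right and all other tiles are degenerate.
Define $G_U$ in the same way. By \eqref{eq:empty} and Lemma \ref{lem:key}, the
numbers $\mu_T=\mu(G_T)$ are non-zero.

If $T$ is $U$ without its $i$-th element, then $\partial_iG_U=\gamma_i\circ G_T$.
So \eqref{eq:sign} and \eqref{eq:boundary} give $\sum_{T\subset U}\mu_T=0$ for
each $U$. This contradicts the identity
\[
\sum_U\Big(\sum_{T\subset U}\mu_T\Big)^2
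=\sum_R\Big(\sum_{T\supset R}\mu_T\Big)^2+\sum_T\mu_T^2 .
\]
To check the identity, note that each $T$ lies in $r$ sets $U$ and contains $r-1$
sets $R$. For $T\neq T'$, the term $2\mu_T\mu_{T'}$ occurs once on each side if
$|T\cap T'|=r-2$, and does not occur otherwise.
\end{proof}

The last step is the usual sum-of-squares proof that an inclusion matrix has full
rank, a fact due to Gottlieb \cite{Go}.

\section{When $r$ is not a prime power}\label{sec:sharp}

It is asserted in \cite[Theorem 3.3]{PZ} that the right gorbushka theorem fails
whenever $r$ is neither a prime nor $4$. By Theorem \ref{thm:main} this is
incorrect for the remaining prime powers. The argument given there relies on
\cite[Proposition 4.2]{BMZ}, which provides an equivariant map on
$(\Delta_{r,r-1})^{*(d+1)}*[r]$ when $d\geq1$ and $r\mid(r-1)!^{\,d}$. The space
$\mathcal C_1$ corresponds to $d=0$, so it is not covered.

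For all other $r$ the assertion is true. We deduce this from the counterexample
of \cite{AK}: \emph{if $r$ is not a prime power, then there are closed, covering
preferences satisfying $\mathbf{P_{pe}}$ for which the conclusion of Theorem
\ref{thm:AK} fails.} The preceding sections do not depend on this result.

\begin{thm}\label{thm:sharp}
If $r$ is not a prime power, then there are closed, covering, equivariant
preferences on $\mathcal C_1$ with no envy-free division.
\end{thm}

\begin{proof}
It suffices to construct a continuous equivariant map $F:\mathcal C_1\to\Sph$,
since then we can take $B^j_i=\{c: F_i(c)=\max_kF_k(c)\}$.

The counterexample and the first paragraph of the proof of Theorem \ref{thm:AK}
give an equivariant map $X\to\Sph$. Applied to the contents of the boxes, it
defines $F$ on those simplices of $\mathcal C_1$ where no box is shared. Each
remaining simplex has, after renumbering the boxes, the following form: tiles
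$t_1<\dots<t_m$ from $[r-1]$ lie in the boxes $1,\dots,m$, and the tile $r$ lies
in a box $l\leq m$. We extend $F$ over these simplices by induction on their
dimension $m$.

On the boundary of such a simplex $F$ is already defined. By \eqref{eq:empty} it
is a map $G$ from $\partial\Delta^m$ to the $(m-1)$-sphere
$\Sph_m=\{y\in\Sph: y_{m+1}=\dots=y_r\}$. Moreover
$\partial_lG=\gamma\circ\partial_{m+1}G$, where $\gamma$ is the cycle
$(l,l+1,\dots,m)$. If $m=1$, then $G$ is constant and extends.

If $m\geq2$, let $w\in\Sph_m$ be the point with $w_1=\dots=w_m>w_r$. By
\eqref{eq:empty}, $G$ does not take the value $w$ when one of the boxes
$1,\dots,m$ is empty. So it can take this value only in the interiors of the
facets $l$ and $m+1$. The cycle $\gamma$ fixes $w$ and acts on $\Sph_m$ with the
sign $(-1)^{m-l}$. Hence the contributions of these two facets to (D3) cancel,
and $G$ extends to a map $\Delta^m\to\Sph_m$.

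The stabilizer of the simplex permutes only the boxes $m+1,\dots,r$, so it acts
trivially on the simplex and on $\Sph_m$. The extension can therefore be carried
equivariantly to the whole orbit of the simplex.
\end{proof}

\section{Appendix. The Brouwer degree}

Let $n\geq1$, let $M$ be an oriented $n$-sphere or affine $n$-space, and let
$\varphi:\Delta^n\to M$ be continuous. For $y\notin\varphi(\partial\Delta^n)$,
the integer $\deg(\varphi,y)$ is the image of the fundamental class under
\[
\varphi_*:H_n(\Delta^n,\partial\Delta^n)\to H_n(M,M\setminus\{y\})=\mathbb Z.
\]
For a smooth map and a regular value it is the number of preimages, counted with
signs. We have used the following textbook facts; see \cite[Chapter IV]{Dold} and
\cite[Section 2.2 and Corollary 4.25]{Hat}.

\begin{itemize}
\item[(D1)] The degree is locally constant in $y$ and vanishes outside the image
of $\varphi$. It does not change under a homotopy during which the image of
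$\partial\Delta^n$ avoids $y$.

\item[(D2)] Let $q:M\to M'$ be continuous. Suppose that $q^{-1}(w)$ is finite and
misses $\varphi(\partial\Delta^n)$, and that near each $y\in q^{-1}(w)$ the map
$q$ is a local homeomorphism with the orientation sign $s(y)$. Then
$\deg(q\circ\varphi,w)=\sum_{y\in q^{-1}(w)}s(y)\deg(\varphi,y)$.

\item[(D3)] Let $G:\partial\Delta^{n+1}\to S^n$ be continuous, and let $y$ lie
outside the images of the $(n-1)$-faces. Then $\sum_i(-1)^i\deg(\partial_iG,y)$
is, up to sign, the degree of $G$. It vanishes if $G$ extends to a map
$\Delta^{n+1}\to S^n$. The converse, Hopf's theorem, is needed only in Section
\ref{sec:sharp}.
\end{itemize}

\end{document}
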